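# Initial data near a black hole with arbitrary decay: one chart for all rates and the sharp smallness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Szeftel and Touati constructed vacuum perturbations of horizon-penetrating Kerr data with any fixed non-integer polynomial decay rate greater than 1. We prove that their theorem holds without analyticity and without correctors, in every dimension and topology. We then parametrize all solutions near the background by a single analytic map. This map preserves higher regularity, polynomial, Schwartz, exponential and faster decay, and compact support. In dimension three it requires smallness only in $H^2_{-1}\times H^1_{-2}$. We show that this weight is optimal for every Kerr background.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$. For a metric $g$ and a second fundamental form $K$, put $\pi=K-(\operatorname{tr}K)g$. The vacuum constraint equations are
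$$\Phi(g,\pi):=\Big(\mathrm{Scal}(g)+\tfrac1{n-1}(\operatorname{tr}_g\pi)^2-|\pi|_g^2,\ \operatorname{div}_g\pi\Big)=0 .$$

A *background* is a smooth solution $(\bar g,\bar\pi)$ on a connected $n$-manifold $\Sigma$ with nonempty compact boundary and one asymptotically flat end. Precisely, a closed set $E\subset\Sigma$ with relatively compact complement is identified with $\{x\in\mathbb R^n: r=|x|\ge1\}$. Either $E=\Sigma$ or $E\cap\partial\Sigma=\emptyset$. For some $\tau>0$ and all $\beta$,
$$\partial^\beta(\bar g_{ij}-\delta_{ij})=O(r^{-\tau-|\beta|}),\qquad \partial^\beta\bar\pi_{ij}=O(r^{-1-\tau-|\beta|}).$$
The topology and the number of boundary components are arbitrary. The main example, after rescaling, is the horizon-penetrating Kerr slice of [FST, §3.2], with $|a|\le m$. There $n=3$, $\tau=1$ and $E=\Sigma$.

For a perturbation $u=(h,\varpi)$ write
$$\Phi[u]:=\Phi(\bar g+h,\bar\pi+\varpi)=Lu+Q(u),$$
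where $L$ is the linearization. We call $u$ a *solution* if $\Phi[u]=0$.

Put $E_R=\{r>R\}$. Using Cartesian components, define
$$|a|_{m,\lambda}=\|a(\lambda\,\cdot)\|_{H^m(1<|x|<2)},\qquad [u]_{k,\lambda}=|h|_{k,\lambda}+\lambda|\varpi|_{k-1,\lambda}.$$
For $R\ge1$, with $\lambda$ running over $R,2R,4R,\dots$, define the *tail norms*
$$\|u\|_{X^k_q(R)}^2=\sum_\lambda\lambda^{2q}[u]_{k,\lambda}^2,\qquad \|u\|_{W^k(R)}=\sup_\lambda\lambda^{n-1}[u]_{k,\lambda},\qquad \|f\|_{Z^k(R)}=\sum_\lambda\lambda^{n+1}|f|_{k-2,\lambda}.$$
Here $u\in H^k_{loc}\times H^{k-1}_{loc}$ and $f\in H^{k-2}_{loc}$. The global norms $X^k_q$, $W^k$, $Z^k$ are those with $R=1$ plus the corresponding Sobolev norm on $\Sigma\setminus E_2$. We label them by $R=0$, and "all $R$" means $R\in\{0\}\cup[1,\infty)$. In the notation of [FST], $X^k_q=H^k_{-q}\times H^{k-1}_{-q-1}$. Finally set
$$s=\lfloor n/2\rfloor+1,\qquad q_*=\tfrac{n-1}2,\qquad X^k=X^k_{q_*}.$$
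For $n=3$ this gives $X^s=H^2_{-1}\times H^1_{-2}$. All constants may depend on the background.

### 1.2 Previous results

Fang, Szeftel and Touati [FST, Theorem 3.1] assume that $n=3$, $\tau=1$, $\Sigma=E$, and that the background is real-analytic near and at $\partial\Sigma$. They fix a non-integer $q>1$. For each small seed in $X^2_q$ they solve the constraints with the conformal ansatz of [CS], after adding to the seed a corrector from a space of dimension $4\lfloor q\rfloor^2$. Both the smallness norm and the smallness constant depend on $q$.

Such data are the input of the Kerr stability theorems of Hintz [H2] and Szeftel [S]. Hintz [H2, Remark 1.3] describes the available data as exactly Kerr outside a compact set [CD1], or decaying at any inverse polynomial rate "but no faster" [FST]. He also adapts [FST] to finite polyhomogeneous expansions.

The closest later result is due to Nützi [N2] and concerns data near Minkowski space on $\mathbb R^3$. He starts from linearized solutions that are small in a Sobolev norm of order at least 8 with decay rate greater than 1, and that satisfy a condition on their charges. He corrects them to exact solutions decaying to a Kerr end of small mass. His iteration is independent of the decay rate, and it preserves Schwartz decay and compact support. It rests on a right inverse for the flat operator [N1], and does not treat slices through a given black hole.

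There are several other related results.

- Chen and Klainerman [CK] construct exterior data from four free scalars.
- Manifold structures in individual weighted spaces are obtained in [CD2, Mc].
- Hintz [H1] treats linear underdetermined equations in Schwartz spaces.
- Localization in cones is achieved in [CaS, MT].
- Right inverses with prescribed support are constructed in [MOT, IMOT]. The latter announces nonlinear applications in a companion paper, which we have not seen.

### 1.3 New results

**Theorem A.** *Take any background, any integer $k\ge s$, and any $q>0$ with $q\notin\{n-2,n-1,\dots\}$. There are $\varepsilon,C>0$ with the following property. If $v=(\check g,\check\pi)$ and $\|v\|_{X^k_q}<\varepsilon$, then there are a function $\phi$ and a vector field $Y$ with $\|(\phi,Y)\|_{H^k_{-q}}\le C\|v\|_{X^k_q}$ such that*
$$g=(1+\phi)^{\frac4{n-2}}\hat g,\qquad \pi=(1+\phi)^{\frac2{n-2}}\big(\bar\pi+\check\pi+\mathcal L_Y\hat g-(\operatorname{div}_{\hat g}Y)\hat g\big),\qquad \hat g=\bar g+\check g,$$
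*solve the constraints.*

This contains the theorem of [FST], with the corrector equal to zero. It removes their assumptions of analyticity, dimension, topology and $r^{-1}$ fall-off.

Our main theorem leaves the conformal ansatz and treats all rates at once. Its space of seeds is
$$\mathcal X^k=\{v\in X^k:Lv\in Z^k\},\qquad \|v\|_{\mathcal X^k}=\|v\|_{X^k}+\|Lv\|_{Z^k}.$$
This space contains every linearized solution in $X^k$, and all of $X^k_q$ for $q>n-1$. Fix any closed convex cone $\Gamma\subset\mathbb R^n$ with vertex $0$ and nonempty interior.

**Theorem B.** *For any background there are $\varepsilon>0$ and a real-analytic map $\mathcal S$ from $\mathcal U=\{\|v\|_{\mathcal X^s}<\varepsilon\}$ to $X^s$ such that $\Phi[\mathcal S(v)]=0$ and the following hold.*

*(a) Let $k\ge s$ and $M$ be arbitrary. If $v\in\mathcal U$ and $\|v\|_{\mathcal X^k}\le M$, then for all $R$*
$$\|\mathcal S(v)-v\|_{W^k(R)}\le C_{k,M}\|\Phi[v]\|_{Z^k(R)}\le C'_{k,M}\big(\|Lv\|_{Z^k(R)}+\|v\|^2_{X^k(R)}\big).\tag{1}$$
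*In particular, if $v=0$ on $E_R$ then $\mathcal S(v)=0$ on $E_R$.*

*(b) For $R\ge1$, the restriction of $\mathcal S(v)$ to $E_R$ depends only on the restriction of $v$. If $\Phi[v]=0$ on $E_R\setminus\Gamma$, then $\mathcal S(v)=v$ there.*

*(c) The map $\mathcal S$ is injective on $\mathcal U\cap\ker L$, and the image of this set contains every solution with $\|u\|_{X^s}<\varepsilon/2$. If $v\in\mathcal U\cap\ker L$, $u=\mathcal S(v)$ and $\|u\|_{X^k}\le M$, then $\|u-v\|_{W^k(R)}\le C_{k,M}\|u\|^2_{X^k(R)}$ for all $R$.*

Neither $\varepsilon$ nor $\mathcal S$ depends on $k$ or on a decay rate, and the stronger norms of the seed may be large.

Call a positive function $\omega$ a *profile of order $q$* if $r^q\omega(r)$ is nonincreasing for large $r$. Examples are $r^{-q}$, $e^{-r}$ and $e^{-e^r}$. Write $u=O_k(\omega)$ if $u\in H^k_{loc}\times H^{k-1}_{loc}$ and $[u]_{k,R}=O(\omega(R))$.

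**Corollary.** *Let $k\ge s$, let $\omega$ be a profile of order $q>q_*$, and let $v\in\mathcal U$.*

1. *If $Lv=0$, then $v=O_k(\omega)$ if and only if $\mathcal S(v)=O_k(\omega)$. In that case $\mathcal S(v)=v+O_k(\omega^2)$.*
2. *If $q>n-1$ and $v=O_k(\omega)$, then $\mathcal S(v)=O_k(\omega)$.*
3. *If $q>n-1-\tau$, $v=O_k(\omega)$, and $v$ solves the Euclidean linearized constraints for large $r$, then $\mathcal S(v)=v+O_k(r^{-\tau}\omega+\omega^2)$.*

For Kerr, items 1 and 3 apply to every profile of order greater than 1, including integer powers. Together with (c), item 1 describes all small perturbations of Kerr with Schwartz, exponential or any other such decay.

The weight $q_*$ cannot be lowered.

**Theorem C.** *Suppose the background is invariant on $E$ under rotations of the $(x^1,x^2)$-plane, as Kerr is. Let $0\le q<q_*$. There is $c>0$ with the following property. For every $\epsilon\in(0,c)$ and all sufficiently large $R=2^j$, there is $v\in\ker L$, supported in $\{R<r<2R\}$ and with $\|v\|_{X^s_q}=\epsilon$, such that no solution $u$ satisfies*
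$$u=0\ \text{ on }E_{2R},\qquad \|u-v\|_{X^s_q}\le c\,\epsilon .$$

For $q=q_*$, Theorem B provides such a solution with $\|u-v\|_{X^s}\le C\epsilon^2$.

The idea of an iteration independent of the decay rate comes from [N2]. Relative to that work, the new features are the arbitrary large backgrounds, the tail estimate (1) and hence arbitrary profiles, the completeness statement (c), and the endpoint weight with its optimality. Our theorems do not contain that of [N2], whose manifold has no boundary.

The proof of Theorem B solves the equations from infinity inward. The error caused by the curved background is then a compact operator of Volterra type, so it need not be small.

## 2. Preliminaries

### 2.1 Conventions

If $E\ne\Sigma$, extend the coordinates to a slightly larger end $E'=\{r\ge r'\}$ with $r'<1$. Otherwise put $E'=E$.

Fix finitely many smooth vector fields $V_i$ spanning every tangent space of $\Sigma$. On $E'$ we require $V_i=r\partial_i$ for $i\le n$ and $V_i=0$ for $i>n$. They act on tensors through a connection that is the coordinate connection on $E'$. We write $V^\alpha$ for a word of length $|\alpha|$ in them. Uniformly in $R$,
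$$\|w\|_{X^k(R)}\le C\|w\|_{W^k(R)},\qquad \|w\|_{W^k(R)}\simeq_k\|w\|_{W^{k-1}(R)}+\sum_{|\alpha|=k-s}\|V^\alpha w\|_{W^s(R)}\quad(k>s).\tag{2}$$
Tail norms are also bounded by constant multiples of the global norms.

A linear operator $T$ is *inward* if, for every $R\ge1$, $f=0$ on $E_R$ implies $Tf=0$ on $E_R$. It *respects $\Gamma$* if the same holds with $E_R\setminus\Gamma$ in place of $E_R$.

An inward operator acts on tensors defined only on $E_R$. If it is bounded from $Z^k$ to one of our spaces, then it is bounded between the corresponding tail spaces, uniformly in $R$. To see this, take a Sobolev extension operator across the unit sphere that is bounded in all orders and cut off near the sphere. Its rescalings are uniformly bounded from $Z^k(R)$ to $Z^k$.

### 2.2 The linear and nonlinear terms

Raise indices with $\bar g$, including the index of the momentum constraint. Define
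$$\Theta(h,\varpi)=\big(h^{ij}-(\operatorname{tr}h)\bar g^{ij},\ \varpi^{ij}\big),\qquad L_0(H,\Pi)=(\partial_i\partial_jH^{ij},\ \partial_i\Pi^{ij}).$$
The map $\Theta$ is a pointwise isomorphism. The linearized scalar curvature is $\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h-h\cdot\mathrm{Ric}$. Hence in any chart
$$L=L_0\Theta+\mathcal E,\qquad \mathcal Eu=a_1\,\partial h+a_2\,\varpi+a_3\,h,$$
with smooth coefficients. On $E$ we have $a_1,a_2=O(r^{-1-\tau})$ and $a_3=O(r^{-2-\tau})$, with the corresponding bounds on derivatives. So for $k\ge2$ and $R\ge1$,
$$\|\mathcal Eu\|_{Z^{k+1}(R)}\le C_kR^{-\tau}\|u\|_{W^k(R)}.\tag{3}$$

Fix a ball $\mathcal O$ about $0$ in $X^s$ on which $|h|_{\bar g}\le\frac12$.

**Lemma 1.** *The map $Q:\mathcal O\to Z^s$ is analytic. If $k\ge s$ and $u,u'\in\mathcal O$ have $X^k$ norm at most $M$, then for all $R$*
$$\|Q(u)-Q(u')\|_{Z^k(R)}\le C_{k,M}\big(\|u\|_{X^k(R)}+\|u'\|_{X^k(R)}\big)\|u-u'\|_{X^k(R)}.\tag{4}$$
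*If $|\alpha|=k-s\ge1$, $v$ and $v+w$ lie in $\mathcal O\cap X^k$, and $\|v\|_{X^k}+\|w\|_{X^{k-1}}\le M$, then for all $R$*
$$\|V^\alpha(Q(v+w)-Q(v))\|_{Z^s(R)}\le C_1\|v+w\|_{X^s}\|V^\alpha w\|_{X^s(R)}+C_{k,M}\|w\|_{X^{k-1}(R)},\tag{5}$$
*where $C_1$ is independent of $k$ and $M$.*

*Proof.* The rescaling $(g,\pi)\mapsto(g(\lambda\cdot),\lambda\pi(\lambda\cdot))$ takes $\Phi$ to $\lambda^2\Phi(\lambda\cdot)$ and preserves $r\partial_i$. The rescaled backgrounds are uniformly smooth and uniformly positive on the unit annulus. So we may work on that annulus, or in one of finitely many charts covering $\Sigma\setminus E_2$.

Let $y$ stand for the components of $(\partial h,\varpi)$. Then $Q(u)$ is a finite sum of terms
$$a(x,h)\,hh,\qquad a(x,h)\,hy,\qquad a(x,h)\,yy,\qquad a(x,h)\,h\,\partial y,$$
with $a$ smooth in $x$ and holomorphic in $h$. For $k\ge s$, multiplication is bounded $H^k\times H^j\to H^j$ for $0\le j\le k$, and $H^{k-1}\times H^{k-1}\to H^{k-2}$. Therefore
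$$\lambda^2|Q(u)-Q(u')|_{k-2,\lambda}\le C_{k,M}([u]_{k,\lambda}+[u']_{k,\lambda})[u-u']_{k,\lambda}.\tag{6}$$
Multiplying by $\lambda^{n-1}=\lambda^{2q_*}$ and applying Cauchy–Schwarz gives (4). The same bounds hold for complex $u$, which gives analyticity.

By the Leibniz rule, $V^\alpha Q(u)=DQ(u)V^\alpha u+Q_\alpha(u)$. Each term of $Q_\alpha$ is a coefficient $a(x,h)$, times factors $\partial^\beta h$, times either at most two factors $\partial^\beta y$ or one factor $\partial\partial^\beta y$. In all of these $|\beta|<|\alpha|$. The three kinds of factor are bounded in $H^s$, $H^{s-1}$ and $H^{s-2}$ respectively by $[u]_{k-1,\lambda}$, and each term has at least two factors. The argument for (4) therefore gives
$$\|Q_\alpha(v+w)-Q_\alpha(v)\|_{Z^s(R)}\le C_{k,M}\|w\|_{X^{k-1}(R)}.$$
The remaining terms are
$$DQ(v+w)V^\alpha w+\big(DQ(v+w)-DQ(v)\big)V^\alpha v.$$
The product estimates at level $s$ bound the first by the first term of (5). They bound the second by $C\|w\|_{X^s(R)}\|V^\alpha v\|_{X^s}$. ∎

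### 2.3 Unique continuation

Embed $\Sigma$ in a connected manifold $\hat\Sigma$ without boundary and with the same single end. For instance, attach along $\partial\Sigma$ a second copy of $\Sigma$ whose end has been closed by a point. Extend $\bar g$ and $\bar\pi$ smoothly. The extension need not solve the constraints. Put
$$\Lambda(\phi,Y)=\Big(\tfrac4{n-2}\phi\bar g,\ \tfrac2{n-2}\phi\bar\pi+\mathcal L_Y\bar g-(\operatorname{div}Y)\bar g\Big),\qquad P=L\Lambda.$$
Then $P(\phi,Y)=\big(-\frac{4(n-1)}{n-2}\Delta\phi,\ \Delta Y\big)$, up to first-order terms with coefficients $O(r^{-1-\tau})$ and zeroth-order terms with coefficients $O(r^{-2-\tau})$.

We use two classical facts about such systems.

- **Fredholm property** [Ba, LM]. The operator $P:H^k_{-q}(\hat\Sigma)\to H^{k-2}_{-q-2}(\hat\Sigma)$ is Fredholm if $-q$ is not the degree of a homogeneous harmonic function on $\mathbb R^n\setminus\{0\}$.
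- **Aronszajn's theorem** [Ar]. Suppose a smooth vector-valued $\xi$ on a connected manifold satisfies $|\Delta\xi|\le C(|\xi|+|\nabla\xi|)$ locally. If $\xi$ vanishes on a nonempty open set, then $\xi=0$.

**Lemma 2.** *Let $\xi$ be a distribution on $\hat\Sigma$ supported in $\Sigma$. Let $O\supset\hat\Sigma\setminus\Sigma$ be open and connected. If $P^*\xi=0$ on $O$, then $\xi=0$ on $O$. This applies in particular if $L^*\xi=0$ on $O$.*

*Proof.* By ellipticity $\xi$ is smooth on $O$. It vanishes on the nonempty open set $\hat\Sigma\setminus\Sigma$, so Aronszajn's theorem applies. The last claim follows from $P^*=\Lambda^*L^*$. ∎

## 3. Proof of Theorem A

We impose no boundary condition, and claim that $P:H^k_{-q}(\Sigma)\to H^{k-2}_{-q-2}(\Sigma)$ is surjective.

Restriction from $\hat\Sigma$ to $\Sigma$ is onto, and $P$ is Fredholm on $\hat\Sigma$. So the range on $\Sigma$ has finite codimension, and hence is closed. Let $\xi$ be a continuous functional annihilating it. Then $\varphi\mapsto\xi(\varphi|_\Sigma)$ is a distribution on $\hat\Sigma$, supported in $\Sigma$ and annihilated by $P^*$. It vanishes by Lemma 2. Restrictions of test functions are dense, so $\xi=0$. This proves the claim.

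The spaces are Hilbert spaces, so $P$ has a bounded right inverse $P^{-1}$. Substitute $(\phi,Y)=P^{-1}f$ in the ansatz. By the product estimates and (6), the map $(v,f)\mapsto\Phi(g,\pi)\in H^{k-2}_{-q-2}$ is analytic near $0$. It vanishes at $0$, and its derivative in $f$ there is $PP^{-1}=1$. The implicit function theorem gives a zero $f(v)$ with $\|f(v)\|\le C\|v\|_{X^k_q}$. For small $\varepsilon$, Sobolev embedding gives $1+\phi>0$. ∎

## 4. An inward right inverse of $L_0$

### 4.1 Reduction to the divergence

Let $\mathcal D=(\mathcal D^1,\dots,\mathcal D^n)$ be linear operators on functions. For $f=(f^0,f^j)$ define $G_{\mathcal D}f=(H,\Pi)$ by
$$\begin{aligned}
H^{ij}&=\tfrac12(\mathcal D^i\mathcal D^j+\mathcal D^j\mathcal D^i)f^0,\qquad N^{ij}=\tfrac12(\mathcal D^if^j-\mathcal D^jf^i),\\
\Pi^{ij}&=\tfrac12(\mathcal D^if^j+\mathcal D^jf^i)+\partial_l\big(\mathcal D^iN^{lj}+\mathcal D^jN^{li}\big).
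\end{aligned}\tag{7}$$
The last line is the Belinfante–Rosenfeld symmetrization. Both $H$ and $\Pi$ are symmetric.

Suppose $\partial_i\mathcal D^i$ acts as the identity on $f^0$, $f^j$, $\mathcal D^jf^0$ and $N^{ij}$. Then
$$L_0G_{\mathcal D}f=f.\tag{8}$$
Indeed $\partial_i\partial_jH^{ij}=f^0$. Since $\partial_i\partial_l\mathcal D^jN^{li}=0$ by antisymmetry, we also have
$$\partial_i\Pi^{ij}=\tfrac12\partial_i(\mathcal D^if^j+\mathcal D^jf^i)+\partial_lN^{lj}=\partial_i\mathcal D^if^j=f^j.$$

### 4.2 A scale-invariant inverse of the divergence

**Lemma 3.** *There is an operator $\mathcal D$ on $\mathbb R^n\setminus\{0\}$, inward and respecting $\Gamma$ at all radii $R>0$, such that for $m\ge0$ and $\lambda>0$*
$$|\mathcal Da|_{m+1,\lambda}+\sum_i\big|[r\partial_i,\mathcal D]a\big|_{m+1,\lambda}\le C_m\lambda\sum_{j\ge0}2^{jn}|a|_{m,2^j\lambda}.\tag{9}$$
*Moreover $\partial_i\mathcal D^ia=a$ on $E_\lambda$ whenever the right side is finite.*

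*Proof.* We truncate a kernel of the type introduced by Bogovskiĭ [Bo] and Oh–Tataru [OT], and remove the resulting smooth error by radial integration.

Choose a closed ball $B\subset\Gamma\cap\{|x|<\frac12\}$ and a smooth $b$ supported in $B$ with $\int b=1$. For unit vectors $\nu,\theta$ put
$$\eta(\nu,\theta)=\int_0^\infty b(\nu+t\theta)t^{n-1}dt .$$
Then $\eta$ is smooth and $\int\eta(\nu,\theta)\,d\theta=1$. Let $\zeta$ be smooth, equal to 1 near 0 and to 0 on $[\frac14,\infty)$. With $z=x-y$, define
$$\mathcal T^ia(x)=\int\frac{z^i}{|z|^n}\,\eta\Big(\frac y{|y|},\frac z{|z|}\Big)\,\zeta\Big(\frac{|z|}{|y|}\Big)\,a(y)\,dy .$$

On the support of the kernel, $x$ lies on a segment from $y$ to a point of $|y|B$, and $|z|\le|y|/4$. By convexity, $\frac34|y|\le|x|\le|y|$, and $y\in\Gamma$ implies $x\in\Gamma$. So $\mathcal T$ is inward and respects $\Gamma$.

The kernel is smooth in $(y,z)$ for $z\ne0$, and homogeneous of degree $1-n$ in $z$ for small $z$. Hence $\mathcal T$ is a properly supported pseudodifferential operator of order $-1$. So is $[r\partial_i,\mathcal T]$, and its kernel has no larger support. Local Sobolev bounds and scaling give
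$$|\mathcal Ta|_{m+1,\lambda}+|[r\partial_i,\mathcal T]a|_{m+1,\lambda}\le C_m\lambda\big(|a|_{m,\lambda}+|a|_{m,2\lambda}\big).$$

The $z$-divergence of $z|z|^{-n}\eta(\nu,z/|z|)$ is the Dirac mass. Thus $\partial_i\mathcal T^i=1-\mathcal R$, where $\mathcal R$ comes from differentiating $\zeta$. The kernel of $\mathcal R$ is smooth, with no larger support. So for all $m'$,
$$|\mathcal Ra|_{m',\lambda}+|\mathcal R(r\partial_ia)|_{m',\lambda}\le C_{m'}\big(|a|_{0,\lambda}+|a|_{0,2\lambda}\big).$$

Next put
$$\mathcal I^ia(x)=-x^i\int_1^\infty a(tx)t^{n-1}dt .$$
This operator is inward and respects $\Gamma$. Minkowski's inequality gives
$$|\mathcal Ia|_{m,\lambda}\le C_m\lambda\sum_{j\ge0}2^{jn}|a|_{m,2^j\lambda}.$$
For smooth $a$ of bounded support, $\partial_i\mathcal I^ia=-\int_1^\infty\frac d{dt}\big(t^na(tx)\big)dt=a$.

Set $\mathcal D=\mathcal T+\mathcal I\mathcal R$. The bounds above give (9), the two terms of $[r\partial_i,\mathcal I\mathcal R]$ being estimated separately. The identity $\partial_i\mathcal D^i=1$ extends by density. ∎

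Apply (9) twice and use $\sum_{j\le l}2^j\le2^{l+1}$. This gives
$$|\mathcal D\mathcal Da|_{m+2,\lambda}\le C_m\lambda^2\sum_{l\ge0}2^{l(n+1)}|a|_{m,2^l\lambda},$$
and the same bound for $[r\partial_i,\mathcal D\mathcal D]$. The same summation shows that the right side of (9) is finite for $\mathcal Df$ when $f\in Z^2(R)$. Consequently (8) holds on $E_R$, and for $k\ge2$
$$G_{\mathcal D},\ [r\partial_i,G_{\mathcal D}]:Z^k(R)\to W^k(R)\quad\text{are bounded uniformly in }R>0.\tag{10}$$

## 5. An inward right inverse of $L$

**Proposition 4.** *There is a linear operator $G$, bounded from $Z^k$ to $W^k$ for every $k\ge2$, which is inward, respects $\Gamma$, and satisfies $LG=1$. For $|\alpha|=k-s\ge1$ and all $R$,*
$$\|V^\alpha Gf\|_{W^s(R)}\le C_0\|V^\alpha f\|_{Z^s(R)}+C_k\|f\|_{Z^{k-1}(R)},\tag{11}$$
*where $C_0$ is independent of $k$.*

*Proof.* **Step 1: a parametrix.** On $E'$ let $T_E=\Theta^{-1}G_{\mathcal D}$, so that $LT_E=1+\mathcal ET_E$. If $\Sigma=E$, put $T=T_E$.

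Otherwise take a finite partition of unity $\chi_0+\sum_\iota\chi_\iota=1$. We require that $\chi_0=1$ near $E$ and that $\chi_0$ is supported in the interior of $E'$. Each $\chi_\iota$ is compactly supported in a chart of $\Sigma\setminus E$ with values in $\{x^n\ge0\}$. Take cutoffs $\psi_0,\psi_\iota$ supported in the same charts and equal to 1 near the supports of $\chi_0,\chi_\iota$.

Let $\mathcal K$ be convolution with $z|z|^{-n}\eta_0(z/|z|)\zeta(|z|)$, where $\eta_0$ is smooth, has integral 1, and is supported in $\{\theta^n<0\}$. Then $\mathcal K$ has order $-1$ and $\partial_i\mathcal K^i-1$ is smoothing. The computation proving (8) shows that $L_0G_{\mathcal K}-1$ is smoothing. Define
$$T=\psi_0T_E\chi_0+\sum_\iota T_\iota,\qquad T_\iota=\psi_\iota\Theta^{-1}G_{\mathcal K}\chi_\iota .$$

Extend the coefficients across $x^n=0$. Then $T_\iota$ and $[V_i,T_\iota]$ are pseudodifferential operators, of order $-2$ in the $h$ component and $-1$ in the $\varpi$ component. Also $LT_\iota-\chi_\iota$ has order $-1$. All their kernels are supported in $\{y^n\ge x^n\}$. They therefore act on the Sobolev spaces of the half-space, independently of how the argument is extended.

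For the end piece, $[L,\psi_0]$ has the same form as $\mathcal E$, with compactly supported coefficients. Using (3) and (10), we obtain the following in both cases, for all $k\ge2$.

- $T$ and $[V_i,T]$ are bounded from $Z^k$ to $W^k$.
- $A:=LT-1$ is bounded from $Z^k$ to $Z^{k+1}$.
- On $E$ we have $T=T_E$ and $A=\mathcal ET_E$.

So $T$ and $A$ are inward and respect $\Gamma$, and
$$\|Af\|_{Z^3(R)}\le CR^{-\tau}\|f\|_{Z^2(R)}\qquad(R\ge1).\tag{12}$$
By Rellich's theorem and (12), $A$ is compact on $Z^2$ and on each $Z^2(R)$.

**Step 2: $1+A$ is invertible on $Z^2(R)$ for every $R\ge1$.** By the Fredholm alternative it suffices to prove injectivity. Let $f=-Af$ on $E_R$. By (12), $f\in Z^3(R)$, and $f=0$ on $E_\rho$ for large $\rho$. Let $R_*$ be the least $\rho\ge R$ such that $f=0$ on $E_\rho$.

Suppose $R_*>R$. For $R<\rho<R_*$, the Poincaré inequality along rays and (12) give
$$\|f\|_{L^2(E_\rho)}\le C(R_*-\rho)\|f\|_{H^1(E_\rho)}\le C'(R_*-\rho)\|f\|_{L^2(E_\rho)},$$
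with $C'$ independent of $\rho$. So $f=0$ on $E_\rho$ for some $\rho<R_*$, a contradiction.

The Fredholm alternative also applies on the closed invariant subspace of sources supported in $\Gamma$. Thus, if $(1+A)\varphi$ vanishes on $E_R$ or on $E_R\setminus\Gamma$, then $\varphi$ vanishes on the same set.

**Step 3: the compact part.** On $Z^2$, the operator $1+A$ is Fredholm of index zero. Let $d$ be the dimension of its kernel. If $\Sigma=E$, then $d=0$ by Step 2. Otherwise we claim that
$$\operatorname{ran}(1+A)+L\big(C_c^\infty(\Sigma\setminus E)\big)=Z^2,\tag{13}$$
where the test tensors need not vanish on $\partial\Sigma$.

The left side contains a closed subspace of finite codimension, so it is closed. Let $\xi$ be a functional annihilating it. As a distribution on $\hat\Sigma$, $\xi$ is supported in $\Sigma$ and solves $L^*\xi=0$ on the connected set $\hat\Sigma\setminus E$. By Lemma 2 it vanishes there. By density in $L^2$, it annihilates all sources that vanish on $E$. By Step 2, these sources and $\operatorname{ran}(1+A)$ together span $Z^2$. So $\xi=0$, which proves (13).

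Choose $t_1,\dots,t_d\in C_c^\infty(\Sigma\setminus E)$ such that the $Lt_j$ span a complement of $\operatorname{ran}(1+A)$. Choose $\ell_1,\dots,\ell_d\in(Z^2)^*$ that are independent on $\ker(1+A)$. Put
$$T'=T+\sum_j\ell_j(\cdot)\,t_j,\qquad A'=LT'-1=A+\sum_j\ell_j(\cdot)\,Lt_j .$$
Then $1+A'$ is injective and has index zero, so it is invertible on $Z^2$. Since $A'$ maps $Z^k$ to $Z^{k+1}$, the inverse is bounded on every $Z^k$. Define
$$G=T'(1+A')^{-1}.$$
Then $LG=1$. On $E$ we have $T'=T$ and $A'=A$. So by Step 2, $G$ is inward and respects $\Gamma$.

**Step 4: proof of (11).** The operator
$$G-T=(T'-T)-T'A'(1+A')^{-1}$$
is bounded from $Z^{k-1}$ to $W^k$. The commutator $[V^\alpha,T]$ is a sum of terms $V^{\alpha'}[V_i,T]V^{\alpha''}$ with $|\alpha'|+|\alpha''|=k-s-1$. Hence
$$V^\alpha G-TV^\alpha=V^\alpha(G-T)+[V^\alpha,T]$$
is bounded from $Z^{k-1}$ to $W^s$. This operator and $T$ are inward, so their bounds hold on all tails. This gives (11), with $C_0$ the uniform bound for $T:Z^s(R)\to W^s(R)$. ∎

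## 6. Proofs of Theorem B and the Corollary

**Construction.** For $v\in\mathcal X^s$ put
$$f_v(w)=\Phi[v]+Q(v+w)-Q(v)=Lv+Q(v+w).$$
If $w=-Gf_v(w)$, then $\Phi[v+w]=Lw+f_v(w)=0$.

Choose $\delta>0$ so small that the following hold for all $R$ whenever $\|v\|_{X^s}$, $\|w\|_{W^s}$ and $\|w'\|_{W^s}$ are at most $\delta$.

- We have $v+w\in\mathcal O$.
- We have $\|Gf_v(w)-Gf_v(w')\|_{W^s(R)}\le\frac12\|w-w'\|_{W^s(R)}$.
- We have $C_0C_1\|v+w\|_{X^s}\|\cdot\|_{X^s(R)}\le\frac12\|\cdot\|_{W^s(R)}$.

This is possible by (2), (4) and Proposition 4. None of the conditions involves $k$.

Choose $\varepsilon\le\delta$ so that $\|G\Phi[v]\|_{W^s}\le\delta/2$ on $\mathcal U$. Then $w\mapsto-Gf_v(w)$ is a contraction of the closed $\delta$-ball of $W^s$. The iterates
$$w_0=0,\qquad w_{j+1}=-Gf_v(w_j)$$
converge to its unique fixed point $w$. Put $\mathcal S(v)=v+w$. The analytic implicit function theorem shows that $\mathcal S$ is analytic.

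**Proof of (a).** The second inequality in (1) follows from (4). If $v\in\mathcal X^k$, each $w_j$ lies in $W^k$. We prove by induction on $k$ that
$$\|w_j\|_{W^k(R)}\le C_{k,M}\|\Phi[v]\|_{Z^k(R)}\qquad\text{for all }j\text{ and all }R.\tag{14}$$
For $k=s$ this follows from
$$\|w_{j+1}\|_{W^s(R)}\le C\|\Phi[v]\|_{Z^s(R)}+\tfrac12\|w_j\|_{W^s(R)}.$$

Let $k>s$ and assume (14) for $k-1$. Its case $R=0$ bounds $\|w_j\|_{X^{k-1}}$ uniformly in $j$. With (4), it follows that
$$\|w_j\|_{X^{k-1}(R)}+\|f_v(w_j)\|_{Z^{k-1}(R)}\le C_{k,M}\|\Phi[v]\|_{Z^{k-1}(R)}.$$
For $|\alpha|=k-s$, insert (5) into (11) and use the third condition on $\delta$. This gives
$$\|V^\alpha w_{j+1}\|_{W^s(R)}\le\tfrac12\|V^\alpha w_j\|_{W^s(R)}+C_{k,M}\|\Phi[v]\|_{Z^k(R)}.$$
Iterating in $j$ and using (2) proves (14). Weak lower semicontinuity on each annulus and on the compact part passes (14) to the limit $w$.

**Proof of (b).** The map $Q$ is local, and $G$ is inward and respects $\Gamma$. So both assertions hold for each $v+w_j$ by induction on $j$. They therefore hold in the limit.

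**Proof of (c).** If $Lv=0$ and $u=\mathcal S(v)$, the fixed point equation reads
$$v=u+GQ(u),\tag{15}$$
which is the usual Kuranishi map. This gives injectivity, and with (4) it gives the stated estimate.

Conversely, let $u$ be a solution with $\|u\|_{X^s}<\varepsilon/2$, and define $v$ by (15). Then $Lv=Lu+Q(u)=0$ and $\|u-v\|_{W^s}\le C\varepsilon^2$. After decreasing $\varepsilon$, we have $v\in\mathcal U$, and $u-v$ is a fixed point in the $\delta$-ball. By uniqueness, $u=\mathcal S(v)$. ∎

**Proof of the Corollary.** If $\tilde\omega$ is a profile of order greater than $n-1$, summing a geometric series gives
$$\sum_{\lambda=R,2R,\dots}\lambda^{n-1}\tilde\omega(\lambda)\le CR^{n-1}\tilde\omega(R)$$
for large $R$. If $v=O_k(\omega)$, taking $\tilde\omega=\omega^2$ gives $\|v\|^2_{X^k(R)}\le CR^{n-1}\omega(R)^2$.

In the three cases, $\lambda^2|Lv|_{k-2,\lambda}$ is respectively $0$, $O(\omega(\lambda))$ and $O(\lambda^{-\tau}\omega(\lambda))$. The last two are profiles of order greater than $n-1$. So $v\in\mathcal X^k$. Since $R^{n-1}[w]_{k,R}\le\|w\|_{W^k(R)}$, the estimate (1) gives the three conclusions. The converse in item 1 follows in the same way from (c). ∎

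**Explicit seeds.** Consider the vectors of differential operators
$$\mathsf a=(\partial_2,-\partial_1,0,\dots,0),\qquad \mathsf b=(\partial_1\partial_3,\ \partial_2\partial_3,\ -\partial_1^2-\partial_2^2,\ 0,\dots,0).$$
They satisfy $\partial\cdot\mathsf a=\partial\cdot\mathsf b=\mathsf a\cdot\mathsf b=0$. So for $0\ne\varphi\in C_c^\infty(\{1<r<2\})$, the tensor
$$(h_0)_{ij}=(\mathsf a_i\mathsf b_j+\mathsf a_j\mathsf b_i)\varphi\tag{16}$$
is trace-free and divergence-free for the Euclidean metric. Its Fourier transform shows that it is nonzero.

Let $\omega$ be as in item 3, and put $v=\sum_{j\ge0}\omega(2^{j+1})\,(h_0(2^{-j}\cdot),0)$. For small $t\neq0$, the estimate (1) gives $[\mathcal S(tv)-tv]_{k,2^j}=o(\omega(2^{j+1}))$. Hence $\mathcal S(tv)$ is a smooth solution with
$$[\mathcal S(tv)]_{k,2^j}\asymp\omega(2^{j+1})\qquad(j\to\infty)$$
for every $k\ge s$. Every such profile is therefore attained.

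## 7. Proof of Theorem C

We place a wave near $r=R$ that is small in $X^s_q$ but has large angular momentum. Perturbations in a distant shell were used to change the angular momentum in [HSW].

**Step 1: the linearized solution.** Let $\Omega=x^1\partial_2-x^2\partial_1$, and let $\sigma$ be the rotation by a right angle in the $(x^1,x^2)$-plane. Call a tensor *odd* if $\sigma^*$ changes its sign. Let $D$ be the ball of radius $\frac14$ centred at $(0,\dots,0,\frac32)$. It is invariant under the rotations.

Take an odd $\varphi\in C_c^\infty(D)\setminus\{0\}$ in (16). The operator in (16) commutes with the rotations, so $h_0$ is odd. Hence $h_0$ is not rotation invariant, and $\mathcal L_\Omega h_0\ne0$. The pair
$$v^\infty=(h_0,\mathcal L_\Omega h_0)$$
is odd and solves $L_0\Theta_0v^\infty=0$, where $\Theta_0$ is the Euclidean version of $\Theta$.

Bogovskiĭ's operator $\mathsf B$ is bounded from $H^m_0(D)$ to $H^{m+1}_0(D)$ for all $m\ge0$, and $\partial_i\mathsf B^ia=a$ whenever $\int a=0$ [Bo, CM]. For such $a$, integration by parts gives $\int\mathsf B^ia=-\int x^ia$. So (8) holds for $G_{\mathsf B}$ whenever $f^0$ is orthogonal to the affine functions and $(f^j)$ is orthogonal to the Euclidean Killing fields. On these finite-dimensional spaces, the isometry $\sigma^*$ has only the eigenvalues $1$ and $\pm i$. Thus every odd source satisfies the orthogonality conditions.

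Let $G_D$ be $\Theta_0^{-1}G_{\mathsf B}$ followed by the projection $\frac14\sum_{j=0}^3(-\sigma^*)^j$ onto odd tensors. It is a bounded right inverse of $L_0\Theta_0$ on odd sources in $H^{s-2}_0(D)$.

Let $L^R$ be the linearization at $(\bar g(R\cdot),R\bar\pi(R\cdot))$. It commutes with $\sigma^*$, and its coefficients converge smoothly on $\overline D$ to those of $L_0\Theta_0$. So $L^RG_D\to1$ in operator norm on odd sources. For large $R$, put
$$v^R=(h^R,\varpi^R)=v^\infty-G_D(L^RG_D)^{-1}L^Rv^\infty .$$
Then $L^Rv^R=0$, and $v^R\to v^\infty$ in $H^s_0(D)\times H^{s-1}_0(D)$. Extend by zero and set
$$v=t\big(h^R(\cdot/R),\ R^{-1}\varpi^R(\cdot/R)\big),$$
where $t\asymp\epsilon R^{-q}$ is chosen so that $\|v\|_{X^s_q}=\epsilon$. Then $Lv=0$.

Put $\gamma=n-1-2q>0$ and
$$J(u,u')=\int_E\varpi_{ij}(\mathcal L_\Omega h')_{ij}\,dx .$$
By scaling, there is $c_1>0$ such that for large $R$
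$$J(v,v)=t^2R^{n-1}\Big(\int|\mathcal L_\Omega h_0|^2dx+o(1)\Big)\ge c_1\epsilon^2R^\gamma.\tag{17}$$
If $u$ and $u'$ vanish on $E_{2R}$, then
$$|J(u,u')|\le C\sum_{\lambda=1,2,4,\dots,R}\lambda^{n-1}[u]_{s,\lambda}[u']_{s,\lambda}\le CR^\gamma\|u\|_{X^s_q}\|u'\|_{X^s_q}.\tag{18}$$

**Step 2: conservation of angular momentum.** Suppose that a solution $u=(h,\varpi)$ as in the theorem exists, with $c\le1$. Then $\|u\|_{X^s_q}\le2\epsilon$, and $|h|\le C\epsilon$ because $q\ge0$. Write $(g,\pi)=(\bar g+h,\bar\pi+\varpi)$ and
$$p^{ij}=\sqrt{\det g}\;g^{ia}g^{jb}\pi_{ab}.$$
Define $\bar p$ from the background in the same way. The momentum constraint and $\mathcal L_\Omega\bar g=0$ give
$$\partial_i\big(p^{ij}g_{jl}\Omega^l-\bar p^{ij}\bar g_{jl}\Omega^l\big)=\tfrac12p^{ij}(\mathcal L_\Omega h)_{ij}.$$

Integrate this over $E$. The vector field on the left vanishes on $E_{2R}$, and its flux through $r=1$ is $O(\epsilon)$ by the trace theorem. By rotation invariance, $\bar p^{ij}(\mathcal L_\Omega h)_{ij}=\Omega(\bar p^{ij}h_{ij})$, which has integral zero. Hence
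$$\Big|\int_E(p-\bar p)^{ij}(\mathcal L_\Omega h)_{ij}\,dx\Big|\le C\epsilon.\tag{19}$$

On the other hand, in Cartesian components,
$$|p-\bar p-\varpi|\le C(\epsilon+r^{-\tau})\big(|\varpi|+r^{-1}|h|\big).$$
Since $\max_{1\le\lambda\le R}\lambda^{\gamma-\tau}=o(R^\gamma)$, summing as in (18) shows that the integral in (19) differs from $J(u,u)$ by at most $C(\epsilon+o(1))\epsilon^2R^\gamma$. By (18), we also have $|J(u,u)-J(v,v)|\le Cc\,\epsilon^2R^\gamma$. Combining these bounds with (17), (19) and $\epsilon<c$ gives
$$\big(c_1-Cc-o(1)\big)\,\epsilon^2R^\gamma\le C\epsilon .$$
Here $c_1$ and $C$ are independent of $c$, $\epsilon$, $R$ and $u$, and the $o(1)$ term depends only on $R$. If $c<c_1/(2C)$, this inequality fails for all large $R$. ∎

## References

[Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

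[Ba] R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986).

[Bo] M. E. Bogovskiĭ, *Solution of the first boundary value problem for an equation of continuity of an incompressible medium*, Dokl. Akad. Nauk SSSR 248 (1979).

[CaS] A. Carlotto, R. Schoen, *Localizing solutions of the Einstein constraint equations*, Invent. Math. 205 (2016).

[CD1] P. T. Chruściel, E. Delay, *On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications*, Mém. Soc. Math. Fr. 94 (2003).

[CD2] P. T. Chruściel, E. Delay, *Manifold structures for sets of solutions of the general relativistic constraint equations*, arXiv:gr-qc/0309001.

[CK] X. Chen, S. Klainerman, *Solving the constraint equation for general free data*, arXiv:2512.22704.

[CM] M. Costabel, A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010).

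[CS] J. Corvino, R. Schoen, *On the asymptotics for the vacuum Einstein constraint equations*, J. Differential Geom. 73 (2006).

[FST] A. J. Fang, J. Szeftel, A. Touati, *Spacelike initial data for black hole stability*, arXiv:2405.02071.

[H1] P. Hintz, *Underdetermined-elliptic PDE on asymptotically Euclidean manifolds, and generalizations*, arXiv:2302.12904.

[H2] P. Hintz, *Nonlinear stability of subextremal Kerr black holes*, arXiv:2606.28253.

[HSW] L.-H. Huang, R. Schoen, M.-T. Wang, *Specifying angular momentum and center of mass for vacuum initial data sets*, arXiv:1008.4996.

[IMOT] P. Isett, Y. Mao, S.-J. Oh, Z. Tao, *Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory*, arXiv:2509.04617.

[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

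[Mc] S. McCormick, *The Hilbert manifold of asymptotically flat metric extensions*, arXiv:1512.02331.

[MOT] Y. Mao, S.-J. Oh, Z. Tao, *Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties*, arXiv:2308.13031.

[MT] Y. Mao, Z. Tao, *Localized initial data for Einstein equations*, arXiv:2210.09437.

[N1] A. Nützi, *A support preserving homotopy for the de Rham complex with boundary decay estimates*, arXiv:2404.18005.

[N2] A. Nützi, *Solutions of the constraints with controlled decay to Kerr, including Schwartz decay*, arXiv:2603.23484.

[OT] S.-J. Oh, D. Tataru, *The hyperbolic Yang–Mills equation for connections in an arbitrary topological class*, Comm. Math. Phys. 365 (2019).

[S] J. Szeftel, *Kerr stability in the full subextremal range*, arXiv:2609.40068.
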